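\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\TT{\mathcal{T}}
\def\VV{\mathcal{V}}
\def\id{\mathrm{id}}

\begin{document}

\title{Tournaments are optimal when the scale of performance is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a principal who observes the performances of finitely many agents through an unknown increasing transformation, and prove that no contract guarantees her more than the best rank-order tournament. This holds for any number of agents, for general preferences and technologies, and even if the agents know the transformation. When prizes are scarce, giving all of them to the top performers is the unique optimal rule, which derives the market clearing condition used in models of large contests. Uncertainty about origin and units alone does not make tournaments optimal, but every larger group of smooth transformations does.
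\end{abstract}

\bigskip

\begin{quote}
``This paper analyzes compensation schemes which pay according to an individual's ordinal rank in an organization rather than his output level.''

\hfill Edward P. Lazear and Sherwin Rosen, \emph{Rank-order tournaments as optimum labor contracts}, Journal of Political Economy 1981
\end{quote}

\newpage
\section{Introduction}\label{sec-introduction}

Promotions, research grants and college seats are commonly awarded by rank: what matters is who outperformed whom, and not by how much. The theory of contests that grew out of \citet{lazear1981} usually takes this feature as given. Contract theory has had difficulty explaining it. An optimal contract responds to every informative signal, and the ranking of performances is a sufficient statistic only in special cases \citep{holmstrom1982,mookherjee1984}. Common shocks can make tournaments better than individual contracts, and approximately optimal when agents are many \citep{green1983,nalebuff1983}. But with a given number of agents the principal typically gains by also using the margins of victory.

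Our starting point is the characterization by \citet{azrieli2024} of \emph{Random Performance Functions (RPFs)}. These are success functions for a continuum of agents in which effort generates a random performance and the winners are those above a market clearing cutoff. An RPF determines the performance distributions only up to an increasing transformation. Thus, a designer who knows the success function perfectly may still not know the \emph{scale} on which performance will be recorded. She may know how studying affects the chance of outscoring a classmate, but not whether next year's exam will spread out the strong students or the weak ones. We ask which contract such a designer should use when she can condition on the numerical scores in any measurable way.

Our main result is that she should use a tournament. Theorem \ref{thm-approx} constructs a single sequence of priors over scales under which \emph{every} contract, with probability close to one, induces nearly the same game as some tournament. Theorem \ref{thm-optimal} concludes that the best tournament is exactly max-min optimal, and that it is asymptotically optimal for a Bayesian principal who holds these priors. The number of agents is arbitrary. They may be heterogeneous, risk averse and privately informed, their performances may be correlated, and equilibria may be mixed. We do not use the first-order approach.

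Theorem \ref{thm-unique} turns to a designer who has $k$ identical prizes and need not award them all. If she knows the scale, she withholds prizes from agents who miss an absolute standard. If she does not, and prizes are scarce, then her \emph{unique} optimal rule is to always reward the $k$ highest scores. Market clearing, which is part of the definition of a success function in \citet{azrieli2024}, is therefore a consequence of optimal design, and RPFs are the limits of the optimal rules.

One might attribute these results to invariance, since the ranking is the only feature of the scores that is the same on every scale. This reasoning fails when the agents know the scale. With two agents the ranking is also the only invariant of the increasing affine maps, a group to which the Hunt--Stein theorem on minimax invariant rules applies \citep{lehmann2005}. Yet we give a contract that induces effort on every affine scale in an environment where no tournament does. Theorem \ref{thm-groups} locates the boundary: a group of smooth scales that contains the affine ones makes tournaments optimal in every environment if and only if it contains a non-affine scale.

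Two limitations should be kept in mind. The least favorable scales that we construct are extremely curved, so we obtain no useful bound on the loss from tournaments when distortions are mild. Also, we allow any finite amount of communication, but not mechanisms that ask the agents to report the scale itself.

Tournaments have previously been explained by commitment and delegation problems in subjective evaluation \citep{malcomson1984,letina2020}, and by the ambiguity aversion of risk neutral agents \citep{kellner2015}. \citet{drugov2020standard} give conditions under which a tournament with a performance standard is optimal when the noise distribution is known. Our criterion is that of \citet{carroll2015}, who provides a max-min foundation for linear contracts. With several agents, his kind of uncertainty (unknown actions) favors joint rather than relative evaluation \citep{dai2022,kambhampati2024}. \citet{drugov2025} study max-min prize design under unknown noise, taking the rank-order form as given, and \citet{frankel2014} obtains ranking mechanisms as max-min solutions of a delegation problem.

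The idea that an adversary can make numerical information useless comes from computer science. \citet{moran1985} use Ramsey's theorem to reduce algorithms to comparison-based ones; \citet{pestov1998} proves a related fixed point theorem for order automorphisms. \citet{jakobsen2015} constructs random increasing sequences whose subsequences are nearly indistinguishable and shows that they must be of tower size; see also \citet{jakobsen2016}. \citet{gravin2023} use such sequences to prove that comparison-based algorithms are optimal for online ordinal problems. We borrow this construction. It makes a rule ordinal \emph{on average} over scales, which is not enough for us because agents respond to the realized scale. The additional step is to show that noise in performance makes the rule nearly ordinal at \emph{most individual} scales, for all action profiles at once.

\section{Contracts and scales}\label{sec-model}

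There are $n\ge2$ agents and a principal, who has index $0$. Agent $i$ takes a hidden action from a compact metric space $A_i$. A profile $a\in A=\prod_i A_i$ generates a vector of performances $x\in\RR^n$ with density $f(x|a)$, where $a\mapsto f(\cdot|a)$ is continuous in $L^1(\RR^n)$. The principal selects an outcome $z$, such as a vector of wages or an assignment of prizes, from a compact metric space $Z$. The payoff $u_i(a,x,z)$ of each player $i=0,\ldots,n$ is bounded and continuous. We call these data an \emph{environment}.

A \emph{scale} is an increasing bijection $\phi:\RR\to\RR$. The principal observes only the scores $\phi(x)=(\phi(x_1),\ldots,\phi(x_n))$. She knows the environment but not $\phi$. Unless stated otherwise, the agents know both. For any function $h$ of the scores we write $h^\phi(x)=h(\phi(x))$. A \emph{chamber} is the set of all vectors with a given strict ranking of their coordinates. Ties have probability zero and we ignore them.

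\begin{definition}\label{def-contract}
A \emph{contract} is a measurable map $w:\RR^n\to\Delta(Z)$ from scores to lotteries over outcomes. A \emph{tournament} is a contract that is constant on each chamber. The set of tournaments is denoted by $\TT$ and is identified with the compact convex set $\Delta(Z)^{n!}$.
\end{definition}

Let $K_i(a)$ be the function $(x,z)\mapsto u_i(a,x,z)f(x|a)$, and set
\[
U_i(a,w)=\int\!\!\int K_i(a)(x,z)\,w(dz|x)\,dx,\qquad d(w,w')=\max_{0\le i\le n}\ \max_{a\in A}|U_i(a,w)-U_i(a,w')|.
\]
By dominated convergence, $K_i$ is a continuous map from $A$ to $L^1(\RR^n;C(Z))$. Hence the game with payoffs $U_i(\cdot,w)$ is continuous and has a nonempty compact set of mixed Nash equilibria. Let $V(w)$ be the principal's highest payoff over this set. Her payoff from contract $w$ on scale $\phi$ is then $V(w^\phi)$. A tournament $t$ satisfies $t^\phi=t$, so it yields $V(t)$ on every scale. Let $V^*=\sup_{t\in\TT}V(t)$.

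\begin{remark}\label{remark-usc}
The supremum $V^*$ is attained, and for every $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{eqn-usc}
d(w,\TT)\le\delta\quad\Longrightarrow\quad V(w)\le V^*+\varepsilon .
\end{equation}
Indeed, suppose that $d(w_j,t_j)\to0$ with $t_j\in\TT$, and let $\sigma_j$ be an equilibrium attaining $V(w_j)$. Along a subsequence, $t_j\to t$ and $\sigma_j\to\sigma$. Since $U_i$ is continuous on $A\times\TT$, the payoffs $U_i(\cdot,w_j)$ converge uniformly to $U_i(\cdot,t)$. So $\sigma$ is an equilibrium under $t$ and $\lim V(w_j)\le V(t)$. Both claims follow.
\end{remark}

\begin{remark}\label{remark-scope}
Theorems \ref{thm-approx} and \ref{thm-optimal} use nothing about the environment except the continuity of $K_i$. They therefore cover agents with finitely many private types: let $A_i$ be the set of maps from types to actions, and average $K_i$ over type profiles. They also cover a finite set $M$ of message profiles, which may include participation decisions: make each agent's message a part of his action, and replace $Z$ by $Z^M$. The prizes of a tournament may then depend on the messages.
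\end{remark}

\section{Optimal contracts}\label{sec-optimal}

\subsection{Approximation by tournaments}

In the following theorem the priors do not depend on the contract, on the environment, or on the number of agents.

\begin{theorem}\label{thm-approx}
There is a sequence $\mu_1,\mu_2,\ldots$ of finitely supported distributions over convex, piecewise linear scales such that, in every environment,
\[
\lim_{q\to\infty}\ \sup_{w}\ \int d(w^\phi,\TT)\,d\mu_q(\phi)=0,
\]
where the supremum is over all contracts.
\end{theorem}

\begin{proof}
Distances between distributions are in total variation throughout.

\medskip

\noindent\textbf{Step 1:} For every $m$ and $\varepsilon>0$ there is a finitely supported random vector of positive integers $y_1<\cdots<y_m$, with increasing gaps, such that any two subvectors of the same length have distributions within $\varepsilon$ of each other. This is the construction of \citet{jakobsen2015} and \citet{gravin2023}. We include a proof since we need increasing gaps.

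It is enough to treat the subvectors that omit one coordinate. Indeed, suppose an index set $J$ is obtained from $I$ by replacing $j$ with $j+1\notin I$. Then $y_I$ and $y_J$ are the same projection of $y_{-(j+1)}$ and $y_{-j}$, respectively, and any two index sets of equal size are linked by at most $2m^2$ such replacements.

We argue by induction, the case $m=1$ being trivial. Let $b_1<\cdots<b_m$ have the required property with tolerance $\varepsilon/2$, and fix integers $M\ge2$ and $N$. Given $b$, draw independently $y_0$ uniform on $\{1,\ldots,N\}$ and $D_j$ uniform on $\{M^{b_j}+1,\ldots,2M^{b_j}\}$. Put $y_j=y_0+D_1+\cdots+D_j$ for $j\le m$. The gaps $D_j$ are increasing. Let $P_j$ be the distribution of $(y_0,D_{-j})$. It is obtained from the distribution of $b_{-j}$ by a randomization that does not depend on $j$, so $P_1,\ldots,P_m$ are within $\varepsilon/2$ of each other.

Now describe a vector by its first entry and its gaps. Omitting $y_m$ gives $P_m$. Omitting $y_j$ with $0<j<m$ replaces the pair $D_j,D_{j+1}$ by its sum. Given all the other variables, $D_{j+1}$ is uniform on $M^{b_{j+1}}$ consecutive integers and $D_j\le 2M^{b_j}$, so the result is within $2/M$ of $P_j$. Omitting $y_0$ gives $(y_0+D_1,D_{-1})$, which is within $(\max D_1)/N$ of $P_1$. Taking $M$ and then $N$ large proves the claim for $m+1$.

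\medskip

\noindent\textbf{Step 2:} Given $q$, consider the grid of points $j2^{-q}$ with $|j|\le q2^q$. Assign to these points, in order, the values of a vector from Step 1 with $\varepsilon=1/q$. Interpolate linearly, and extend linearly using the two extreme slopes. This defines a random convex scale $\phi_q$. Let $\mu_q$ be its distribution.

The \emph{reference cube} of a chamber of $\RR^r$ is the subset on which the $j$-th lowest coordinate lies in $(j-1,j)$ for each $j$. For a bounded measurable $h$, let $h^\circ$ be the function that on each chamber equals the average of $h$ over the reference cube. In the next two steps we prove that, for every $r\ge1$ and every $g\in L^1(\RR^r)$,
\begin{equation}\label{eqn-key}
\lim_{q\to\infty}\ \sup_{|h|\le1}\ \EE\left|\int\Big(h^{\phi_q}-(h^{\phi_q})^\circ\Big)\,g\,dx\right|=0 .
\end{equation}

\medskip

\noindent\textbf{Step 3:} A \emph{box} is a product of $r$ distinct open dyadic intervals that have a common length, at most one. Each box lies in a chamber. Write $H(C)$ for the average of $h^{\phi_q}$ over a set $C$. We claim that if $C,C'$ are boxes of the same size in the same chamber, then
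\begin{equation}\label{eqn-boxes}
\lim_{q\to\infty}\ \sup_{|h|\le1}\ \EE\big(H(C)-H(C')\big)^2=0 .
\end{equation}
Any two such boxes are linked by a finite chain of such boxes in which neighbors differ in one factor: move the factors, lowest first, to fixed positions far to the left. So we may assume that $C$ and $C'$ differ only in factor $l$.

A \emph{cell} is a product of intervals between consecutive grid points. For large $q$ both boxes are unions of cells, up to null sets. As $\phi_q$ is linear between grid points, for a cell $c$ the number $H(c)$ is the average of $h$ over $\phi_q(c)$. It is thus a function of the values of $\phi_q$ at the $2r$ endpoints of the factors of $c$.

Call two cells $c,c'$ in $C\cup C'$ \emph{separated} if their $4r$ endpoints are distinct. In that case let $s\in\{-1,1\}^r$ record, for each $i$, whether factor $i$ of $c'$ is to the left or to the right of factor $i$ of $c$. The order of factors with different indices is fixed by the chamber, so $s$ determines the order of all $4r$ endpoints. Consequently $H(c)H(c')$ is a function $\Psi_s$ of the values of $\phi_q$ at these endpoints, listed in increasing order, and $\Psi_s$ depends only on $h$ and $s$. We have $|\Psi_s|\le1$, and exchanging $c$ and $c'$ shows that $\Psi_{-s}=\Psi_s$. Let $\rho(s)=\EE\,\Psi_s(y_1,\ldots,y_{4r})$. Then by Step 1,
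\[
\big|\EE[H(c)H(c')]-\rho(s)\big|\le 2/q,\qquad \rho(-s)=\rho(s).
\]

Let $\bar\rho$ be the average of $\rho$ over $\{-1,1\}^r$. Two independent uniformly chosen cells of $C$ are separated with probability tending to one, and their sign vector is asymptotically uniform. Hence $\EE H(C)^2=\bar\rho+o(1)$, uniformly in $h$, and likewise for $C'$. If instead one cell is drawn from $C$ and the other from $C'$, then $s_l$ is fixed and the other signs are asymptotically uniform. Since $\rho(-s)=\rho(s)$, the average of $\rho$ over the sign vectors with a given $s_l$ is again $\bar\rho$. So $\EE[H(C)H(C')]=\bar\rho+o(1)$ as well, and expanding the square gives (\ref{eqn-boxes}).

\medskip

\noindent\textbf{Step 4:} The expectation in (\ref{eqn-key}) is a seminorm in $g$ bounded by $2\|g\|_1$, so the functions $g$ that satisfy (\ref{eqn-key}) form a closed subspace of $L^1(\RR^r)$. Let $C$ be a box. The reference cube of its chamber is, up to a null set, a finite union of boxes $C'$ of the same size, and on $C$ the function $(h^{\phi_q})^\circ$ equals the average of the numbers $H(C')$. By (\ref{eqn-boxes}), the indicator of $C$ satisfies (\ref{eqn-key}). Since ties form a null set, these indicators span a dense subspace, and (\ref{eqn-key}) follows.

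\medskip

\noindent\textbf{Step 5:} For $\zeta\in C(Z)$ write $\zeta[w](x)=\int\zeta(z)\,w(dz|x)$. The functions $K_i(a)$ form a compact subset of $L^1(\RR^n;C(Z))$, and finite sums of products $g(x)\zeta(z)$ are dense in this space. Take a finite $\varepsilon/2$-net for that subset consisting of such sums, and list all their terms. This gives $g_1,\ldots,g_L\in L^1(\RR^n)$ and $\zeta_1,\ldots,\zeta_L\in C(Z)$, with $|\zeta_l|\le1$, such that for all contracts $w,w'$,
\begin{equation}\label{eqn-reduction}
d(w,w')\le\varepsilon+\sum_{l=1}^L\left|\int\big(\zeta_l[w]-\zeta_l[w']\big)\,g_l\,dx\right| .
\end{equation}
Apply this to $w^\phi$ and to the tournament $(w^\phi)^\circ$ obtained by averaging $w^\phi$ over the reference cubes. Since $\zeta_l[(w^\phi)^\circ]=(\zeta_l[w]^\phi)^\circ$, by (\ref{eqn-key}) the $\mu_q$-expectation of each summand tends to zero uniformly in $w$. As $\varepsilon$ is arbitrary, the theorem follows.
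\end{proof}

\subsection{Optimality of tournaments}

\begin{theorem}\label{thm-optimal}
The following hold in every environment.
\begin{enumerate}
\item If $\Phi$ is any set of scales that contains the convex ones, then
\[
\max_w\ \inf_{\phi\in\Phi}V(w^\phi)=V^*,
\]
and the maximum is attained by a tournament. Randomizing over contracts does not raise the guarantee.
\item Suppose that the scale is drawn from $\mu_q$ and that the agents observe a public signal about it. Then the principal's optimal expected payoff converges to $V^*$ as $q\to\infty$, uniformly over signals.
\end{enumerate}
\end{theorem}

\begin{proof}
An optimal tournament yields $V^*$ in both settings, so only the upper bounds require proof. Fix a contract $w$ and a public signal $S$. Given $S$, the agents play the game induced by the contract $w_S=\EE[w^{\phi_q}|S]$. Payoffs are linear in the contract and $\TT$ is convex, so $d(w_S,\TT)\le\EE[d(w^{\phi_q},\TT)|S]$. Let $B$ bound $|u_0|$, and let $\varepsilon,\delta$ be as in (\ref{eqn-usc}). By Markov's inequality,
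\begin{equation}\label{eqn-value}
\EE\,V(w_S)\le V^*+\varepsilon+\frac{2B}{\delta}\,\sup_{w'}\int d\big((w')^\phi,\TT\big)\,d\mu_q(\phi).
\end{equation}
The right-hand side depends on neither $w$ nor $S$, and it tends to $V^*+\varepsilon$ by Theorem \ref{thm-approx}. This proves part 2. For part 1 let $S$ reveal the scale. The infimum over $\Phi$ is at most the expectation under $\mu_q$, so (\ref{eqn-value}) bounds the guarantee of every contract. Averaging (\ref{eqn-value}) over $w$ gives the same bound for a lottery over contracts.
\end{proof}

Neither the favorable equilibrium selection nor the compactness of $Z$ drives the result, as the next two remarks show.

\begin{remark}
Suppose the principal fears the worst $\delta$-equilibrium, where $\delta>0$ is as small as she likes. Let $V_\delta(w)$ be her payoff in it. If $d(w^\phi,t)\le\delta/2$, then every equilibrium under $t$ is a $\delta$-equilibrium under $w^\phi$, so $V_\delta(w^\phi)\le V_0(t)+d(w^\phi,t)$. By Theorem \ref{thm-approx}, $\inf_\phi V_\delta(w^\phi)\le\sup_{t\in\TT}V_0(t)$ for every $w$. Conversely, $V_\delta(t)\to V_0(t)$ as $\delta\downarrow0$ by compactness. So tournaments achieve the supremum of this criterion as well.
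\end{remark}

\begin{remark}
Suppose contracts specify uncapped wages $w(y)\in\RR^n_+$, that $u_0\le B-\sum_iz_i$, that $f>0$, and that all scales are possible. Then a contract that is not essentially bounded has guarantee $-\infty$. To see this, fix $M$ and take a Lebesgue density point, with distinct coordinates, of the set where total wages exceed $M$. Let $Q$ be the cube in its chamber whose $j$-th lowest coordinate ranges over $[2j-1,2j]$. Choose a piecewise linear scale that maps $Q$ affinely onto a small cube centered at that point. As the small cube shrinks, total wages exceed $M$ on a fraction of $Q$ tending to one. The densities $f(\cdot|a)$ form a compact subset of $L^1$, so they are uniformly integrable and give $Q$ probability at least some $\pi>0$ that does not depend on $M$. Expected wages thus eventually exceed $\pi M/2$ at every action profile. An essentially bounded contract is covered by (\ref{eqn-value}) with $Z$ a large cube, since the scales $\phi_q$ preserve null sets. Hence no contract guarantees more than the supremum over tournaments.
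\end{remark}

\section{Market clearing}\label{sec-clearing}

Max-min problems often have many solutions. In this section we show that in the basic contest design problem the solution is unique.

The principal has $k$ identical prizes, where $1\le k<n$, and may award fewer. An \emph{allocation rule} is a measurable map $w$ from scores to vectors of winning probabilities in $[0,1]^n$ that sum to at most $k$. Each agent either shirks or works at cost $c>0$. Performances are independent, with density $f>0$ for an agent who works and $\tilde f$ for one who shirks. We assume the monotone likelihood ratio property: $\ell=1-\tilde f/f$ is strictly increasing. Let $X_1,\ldots,X_n$ be independent draws from $f$, and let $X_{(k)}$ be the $k$-th highest. When the others work, working raises the winning probability of agent $i$ by
\[
I_i(w)=\EE[w_i(X)\,\ell(X_i)].
\]
Let $I(w)=\inf_\phi\min_iI_i(w^\phi)$, where the infimum is over all scales. If $I(w)>0$, then $c/I(w)$ is the smallest prize value for which it is an equilibrium, on every scale, that all agents work. The principal therefore maximizes $I$. We impose one more condition.

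\bigskip

\noindent\textbf{Scarcity:} $\EE\,\ell(X_{(k)})>0$.

\bigskip

In words, finishing in $k$-th place is on average good news about effort. Since $\EE\,\ell(X_1)=0$, this always holds when $k=1$. Let $t$ be the rule that gives the prizes to the $k$ highest scores. On a known scale $t$ is strictly suboptimal, because the principal gains by withholding prizes from agents with $\ell(x_i)<0$.

\begin{theorem}\label{thm-unique}
Under Scarcity, $t$ maximizes $I$, and every allocation rule that maximizes $I$ coincides with $t$ almost everywhere.
\end{theorem}

\begin{proof}
By symmetry $I_i(t)=I(t)$ for all $i$. If $w=t$ almost everywhere, then the identity scale shows that $I(w)\le I(t)$. So suppose that $w\ne t$ on a set of positive measure. It suffices to find a scale $\phi$ for which the total loss $\sum_i[I_i(t)-I_i(w^\phi)]$ is strictly positive.

\medskip

\noindent\textbf{Step 1:} Let $m=k-\sum_iw_i\in[0,k]$ be the expected number of withheld prizes. The total loss is the expectation of
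\begin{equation}\label{eqn-loss}
\sum_i\big(t_i(X)-w_i^\phi(X)\big)\big(\ell(X_i)-\ell(X_{(k)})\big)+m^\phi(X)\,\ell(X_{(k)}).
\end{equation}
Every term of the sum is nonnegative. If $\ell(X_{(k)})>0$ and $w^\phi(X)\ne t(X)$, then (\ref{eqn-loss}) is strictly positive: either $m^\phi(X)>0$, or some agent outside the top $k$ wins with positive probability.

\medskip

\noindent\textbf{Step 2:} By Scarcity and dominated convergence there is $b$ such that
\begin{equation}\label{eqn-truncated}
\EE\big[\ell(X_{(k)})\ \big|\ \max_iX_i<b\big]>0 .
\end{equation}
In particular $\ell(b)>0$. Choose $b'$ such that $w\ne t$ on a subset of $(b',\infty)^n$ of positive measure. With $\phi_q$ as in the proof of Theorem \ref{thm-approx}, define the random scale
\[
\phi(x)=\begin{cases} x-b+b' & \text{if } x\ge b,\\ b'-\exp\big(-\phi_q(-\log(b-x))\big) & \text{if } x<b.\end{cases}
\]
We split the expectation of (\ref{eqn-loss}) according to the set $S$ of agents whose performance exceeds $b$. If $|S|\ge k$, then $\ell(X_{(k)})>0$ and the contribution is nonnegative. By Step 1 and $f>0$, the event $|S|=n$ contributes a constant $L>0$ that does not depend on $\phi_q$.

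\medskip

\noindent\textbf{Step 3:} Fix $S$ with $|S|=j<k$, and fix the performances $x_S$. Now $X_{(k)}$ is the $(k-j)$-th highest of the remaining $r=n-j$ performances, all of which are below $b$. Change variables to $\xi_i=-\log(b-x_i)$ for $i\notin S$. The integral of the last term of (\ref{eqn-loss}) over these performances takes the form $\int h^{\phi_q}g\,d\xi$. Here $h$ is a function with values in $[0,k]$ that depends on $x_S$ but not on $\phi_q$. The function $g\in L^1(\RR^r)$ is $\ell(x_{(k)})$ times the density of $\xi$; it is symmetric and does not depend on $x_S$.

When $j$ out of $n$ numbers are removed, the $(k-j)$-th highest of the rest is at least the $k$-th highest of the original $n$. Applied to draws from $f$ truncated at $b$, this and (\ref{eqn-truncated}) give $\int g>0$. By symmetry, $g$ has a positive integral over each chamber. Since $(h^{\phi_q})^\circ$ is nonnegative and constant on chambers, $\int(h^{\phi_q})^\circ g\ge0$. It follows from (\ref{eqn-key}) that $\EE\int h^{\phi_q}g\ge-o(1)$ as $q\to\infty$, uniformly in $x_S$.

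Integrating over $x_S$ and summing over $S$, the expected total loss is at least $L-o(1)$. For large $q$, some realization of $\phi$ therefore has a strictly positive loss.
\end{proof}

The proof uses only that $\ell$ is integrable and strictly increasing. With continuous effort, densities $f_e$, and $\ell=\partial\log f_e/\partial e$, it shows that $t$ uniquely maximizes the worst-case marginal return to effort at a symmetric profile. For one prize and additive Gumbel noise, the resulting success function is the logit form of that of \citet{tullock1980}.

\section{Comparing sets of scales}\label{sec-groups}

How much uncertainty is needed for Theorem \ref{thm-optimal}? The next example shows that not knowing the origin and the unit of measurement is not enough.

\begin{example}\label{example-affine}
Let $\epsilon_1,\epsilon_2$ be independent and uniform on $[-0.01,0.01]$. Agent 1 can work at cost $1/4$, in which case he picks a target $e\in[1,2]$ and $x_1=e+\epsilon_1$. If he shirks, then $x_1=2^R+\epsilon_1$, with $R$ independent and uniform on $[0,1]$. The other agents have no choices: $x_2=\epsilon_2$, and any further performances are independent and uniform on $[-2,-1]$. The principal can give agent 1 a prize that he values at $1$. Her payoff is $1$ if he works and $0$ otherwise. His action does not affect the ranking, so $V^*=0$.

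Now award the prize when the fractional part of $\log_2|y_1-y_2|$ lies in $(0,1/2)$, where $y$ is the vector of scores. On the scale $\phi(x)=\beta x+\alpha$, this logarithm is within $0.03$ of $\log_2\beta+\log_2e$ if agent 1 works, and within $0.03$ of $\log_2\beta+R$ if he shirks. With a suitable target he wins for sure and gets $3/4$, while shirking gives at most $0.56$. The contract thus yields $1$ on every affine scale.
\end{example}

Call a scale \emph{smooth} if it is infinitely differentiable with a positive derivative. In measurement theory the admissible transformations of a scale form a group, the affine group corresponding to an interval scale. Among the groups of smooth scales that contain it, the affine group is the only exception to Theorem \ref{thm-optimal}.\footnote{For related rigidity results on transformation groups see \citet{alper1987} and \citet{giblin2006}. The way we generate polynomials in Step 1 below follows \citet{leshno1993}.}

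\begin{theorem}\label{thm-groups}
Fix $n\ge2$, and let $G$ be a group of smooth scales that contains all affine scales. Then $\sup_w\inf_{\phi\in G}V(w^\phi)=V^*$ in every environment with $n$ agents if and only if $G$ contains a non-affine scale.
\end{theorem}

\begin{proof}
(Necessity) This is Example \ref{example-affine}.

\medskip

(Sufficiency) Let $\theta\in G$ be non-affine. Give $C^\infty(\RR)$ the metrizable topology of uniform convergence of all derivatives on compact sets.

\medskip

\noindent\textbf{Step 1:} Let $\VV$ be the set of $v\in C^\infty(\RR)$ for which there are $\gamma_j\in G$ with $j(\gamma_j-\id)\to v$. We claim that $\VV=C^\infty(\RR)$.

The set $\VV$ is closed, because $v\in\VV$ exactly when the distance from $v$ to the set $j(G-\id)$ tends to zero. It is a vector space: composing two sequences adds their limits, inverting a sequence changes the sign of its limit, and passing to $\gamma_{\lceil j/\lambda\rceil}$ multiplies the limit by $\lambda>0$. Conjugating by affine scales shows that if $v\in\VV$, then $v(\beta x+\alpha)\in\VV$ for all $\alpha$ and all $\beta>0$.

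The sequence $\gamma_j(x)=\theta(\theta^{-1}(x)+1/j)$ shows that $v_0=\theta'\circ\theta^{-1}$ belongs to $\VV$. This positive function is not constant, as $\theta$ is not affine. Nor is it a polynomial of positive degree: the degree would be at least two, so $(\theta^{-1})'=1/v_0$ would be integrable and $\theta^{-1}$ would be bounded. Hence for each $r\ge0$ there is $\alpha$ with $v_0^{(r)}(\alpha)\ne0$. Differentiating $v_0(\beta x+\alpha)$ $r$ times in $\beta$ and letting $\beta\downarrow0$ gives $v_0^{(r)}(\alpha)x^r\in\VV$. So $\VV$ contains the polynomials, which are dense.

\medskip

\noindent\textbf{Step 2:} We show that on any compact interval $J$, every smooth scale $\psi$ is a $C^1$ limit of elements of $G$. Composing with a translation, we may assume that $\psi(J)$ lies strictly to the right of $J$. Let $T$ exceed the length of $J$. Choose a smooth scale $\eta$ with $\eta=\id$ on $J$, $\eta=\psi^{-1}+T$ on $\psi(J)$, and $\eta'=1$ outside a compact set. Then $\psi=\eta^{-1}(\eta+T)$ on $J$, and this is the time-one map of the differential equation $\dot x=v(x)$ with $v=T/\eta'$.

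By Step 1 there are $\gamma_j\in G$ with
\[
\gamma_j(x)=x+v(x)/j+o(1/j),\qquad \gamma_j'(x)=1+v'(x)/j+o(1/j),
\]
uniformly on compact sets. The $j$-fold iterate of $\gamma_j$ belongs to $G$. Together with its derivative, it is an Euler scheme with step $1/j$ for the system $\dot x=v(x)$, $\dot p=v'(x)p$. As $v$ and its derivatives are bounded, Gronwall's inequality shows that these iterates converge to $\psi$ in $C^1(J)$.

\medskip

\noindent\textbf{Step 3:} Let $\phi$ be in the support of $\mu_q$. By smoothing its kinks and using Step 2, we find $\gamma_j\in G$ that converge to $\phi$ uniformly on compact sets, and in $C^1$ on compact sets that avoid the kinks. For a smooth or piecewise linear scale $\gamma$, a change of variables gives $\int h^\gamma g=\int h\,(\gamma_*g)$, where
\[
(\gamma_*g)(y)=g(\gamma^{-1}(y))\prod_i(\gamma^{-1})'(y_i).
\]
The map $\gamma_*$ is a linear isometry of $L^1(\RR^n)$. For continuous $g$ with compact support we have $(\gamma_j)_*g\to\phi_*g$ almost everywhere, and hence in $L^1$ since the norms are equal. By density the same $L^1$ convergence holds for every $g\in L^1(\RR^n)$. It now follows from (\ref{eqn-reduction}) that $\sup_wd(w^{\gamma_j},w^\phi)\to0$.

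We can thus replace each of the finitely many scales in the support of $\mu_q$ by an element of $G$ without affecting the conclusion of Theorem \ref{thm-approx}. The proof of Theorem \ref{thm-optimal} then applies to $G$.
\end{proof}

\section{Applications}\label{sec-applications}

We close by connecting the results to large contests and to two common variants of the rank-order rule.

\subsection{Large contests}

Consider the setting of Section \ref{sec-clearing} with $n$ agents and $k_n$ prizes, where $k_n/n\to\kappa\in(0,1)$. Suppose that $\ell(x_0)>0$ at some point $x_0$ that is exceeded with probability greater than $\kappa$. Then Scarcity holds for large $n$. Indeed, $X_{(k_n)}\ge x_0$ with probability tending to one. The contribution of the complementary event to $\EE|\ell(X_{(k_n)})|$ is at most $n\,\EE|\ell(X_1)|$ times the probability that fewer than $k_n$ of $n-1$ draws exceed $x_0$, and this probability is exponentially small. For marginal incentives under additive, symmetric and strictly log-concave noise, the condition is simply $\kappa<1/2$.

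The unique optimal rule is then the top-$k_n$ rule, and the law of large numbers identifies its limit. Let effort $e>0$ generate performance with cdf $F_e$, where $F_e(x)$ is continuous in each argument and strictly increasing in $x$.

\begin{proposition}\label{prop-RPF}
Suppose that the empirical distribution of the efforts of an agent's opponents converges weakly to a probability measure $p$ on $(0,\infty)$. Under the top-$k_n$ rule, on any scale, his probability of winning with effort $e$ converges to $1-F_e(s(p))$, where $s(p)$ solves $\int[1-F_{e'}(s)]\,dp(e')=\kappa$.
\end{proposition}

\begin{proof}
The fraction of opponents whose performance exceeds $s$ has variance $O(1/n)$ and mean converging to $\int[1-F_{e'}(s)]\,dp(e')$. This limit is continuous and strictly decreasing in $s$. So the $k_n$-th highest performance of an opponent converges in probability to $s(p)$. The agent wins when he beats that performance, and $F_e$ is continuous.
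\end{proof}

This limit is the formula that defines an RPF in \citet{azrieli2024}.

\subsection{Standards and quotas}

Suppose that the agents are divided into groups, such as research fields or schools, and that each group is scored on its own scale. For each group there is also a finite, possibly empty, set of benchmark performance levels whose scores are known to the principal. All scales consistent with these scores are possible, independently across groups.

\begin{proposition}\label{prop-groups}
In every environment there is a max-min optimal contract that depends only on the ranking within each group and on which benchmarks each agent passes.
\end{proposition}

\begin{proof}
After a known relabeling of scores we may assume that the scales fix the benchmarks. These cut the real line of each group into finitely many open intervals. Identify each interval with $\RR$ by a fixed increasing diffeomorphism, and let the scale act on it by an independent copy of $\phi_q$. Partition $\RR^n$, up to a null set, according to the interval in which each agent's performance lies. On each region the performance vector splits into blocks $x^1,\ldots,x^J$ of agents who share a group and an interval. Define $h^\circ$ on that region by averaging each block over the reference cube of its own chamber.

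Then (\ref{eqn-key}) still holds. By density it is enough to check it for $g=g_1(x^1)\cdots g_J(x^J)$ on one region. Pass from $h^\phi$ to $(h^\phi)^\circ$ one block at a time. At each stage, condition on the scales of the other blocks and integrate those blocks out. What remains is a function of the scores of a single block, bounded by the product of the norms $\|g_j\|_1$ of the other blocks. The original (\ref{eqn-key}) applies to it because it is uniform in $h$.

The contracts described in the proposition form a compact convex set, and each of them induces the same game on all admissible scales. With this set in place of $\TT$, Remark \ref{remark-usc}, Step 5 of Theorem \ref{thm-approx} and the proof of Theorem \ref{thm-optimal} are unchanged.
\end{proof}

With one group and one benchmark, these contracts are tournaments whose prizes may depend on who meets a standard, as in \citet{drugov2020standard}. With several groups and no benchmarks, they never compare scores across groups, as under the field-by-field apportionment of grants studied by \citet{adda2024}. In each case the principal loses nothing by using only those comparisons whose meaning she knows.

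\end{document}
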